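\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newcommand{\NN}{\mathbb N}
\newcommand{\cantor}{2^{\NN}}
\newcommand{\baire}{\NN^{\NN}}
\newcommand{\co}{\mathfrak c}
\newcommand{\be}{\mathfrak b}
\newcommand{\de}{\mathfrak d}
\newcommand{\Q}{\bar Q}
\newcommand{\Pw}{\mathcal P}
\newcommand{\sub}{\subseteq}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{On Sierpi\'nski sets, Hurewicz spaces and algebraic sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marciszewski, Pol and Zakrzewski proved that every Sierpi\'nski set $S$ with
$|S|\geq\be$ has a non-Hurewicz product with some Hurewicz $\lambda'$-set $H$,
and that the product can be made non-Menger if $\be=\de$. We give a short proof,
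in which the points of $S$ are perturbed on sparse sets of coordinates and the
failure of both properties is witnessed by the sum $S+H$ in the Cantor group.

Under CH, the same idea produces a set $H$ which is itself a Sierpi\'nski set.
\end{abstract}

\maketitle

\section{Introduction}

The covering property of Hurewicz \cite{Hu} is shared by all $\sigma$-compact
spaces and all Sierpi\'nski sets (cf.\ the survey \cite{Ts}). Multiplication by
a $\sigma$-compact space preserves it, and Szewczak and Tsaban
\cite[Problem 7.5]{ST1} asked whether, under CH, no Sierpi\'nski set behaves in
this way.

Marciszewski, Pol and Zakrzewski \cite[Theorem 3.1]{MPZ} answered this with a
theorem of ZFC. The present note contains two results.

\begin{itemize}
\item We give a simpler proof of their theorem in its full form (cf.\ Theorem
\ref{main}): if $S\sub\cantor$ is a Sierpi\'nski set and $|S|\geq\be$, then
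$S\times H$ fails to be Hurewicz for some Hurewicz $\lambda'$-set $H$, and
fails to be Menger for some such $H$ if $\be=\de$.

\item We show that, under CH, one can take for $H$ a Sierpi\'nski set (cf.\
Proposition \ref{CH}). This is not needed for the first result.
\end{itemize}

The space in \cite{MPZ} is the union of the graph of a map from $S$ onto a
$\be$-scale and a set $T\times\Q$, where $T$ is an auxiliary Sierpi\'nski set
and $\Q$ is a copy of the rationals. We keep from that paper the pairing of
points of $S$ with members of a scale, the set $T$, and the case distinction
used to find it. The main change is that we \emph{add} the two members of each
pair, after thinning out the second one. The resulting points, together with
$T$, form the whole of $H$.

The points of $H$ then stay close to Sierpi\'nski sets, and a single compactness
argument shows that $H\cap G$ is covered by a $\sigma$-compact subset of $G$,
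for every $G_\delta$-set $G$ of full measure. The Hurewicz property and the
$\lambda'$-property are both instances of this statement. The proof no longer
needs the separation property of $\be$-scale sets which \cite{MPZ} takes from
\cite{PZ}, the Hurewicz property of Sierpi\'nski sets and of small unions of
them, or the passage through $\lambda$-spaces. Moreover, the zero-one law
replaces the measure isomorphism theorem and the exhaustion argument in the
construction of $T$.

Algebraic sums were used earlier to detect non-Menger products, cf.\
\cite[Section 2]{JMSS} and \cite[Theorem 2.7]{ST1}. Sums with a prescribed
Sierpi\'nski set were studied by Szewczak and Weiss \cite[Section 4]{SW}. Our
compactness argument adapts the usual proof that the $\be$-scale sets of
Bartoszy\'nski and Shelah \cite{BS} are Hurewicz, cf.\ \cite[Section 2]{Ts}.

\section{Terminology and auxiliary facts}

\subsection{Notation}

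Points of $\cantor$ are treated as subsets of $\NN=\{0,1,\ldots\}$. With the
symmetric difference $+$, they form a compact group in which $x+x=\emptyset$.
We write $X+Y=\{x+y: x\in X,\ y\in Y\}$, and $\Pw(a)$ is the compact subgroup
consisting of all subsets of $a\sub\NN$. Measure always means the Haar
probability measure on $\cantor$, unless another one is named.

Let $\Q$ be the countable subgroup of finite sets, and let $\Q_n$ be the compact
set of all $q\in\Q$ with at most $n$ elements. By the zero-one law, a Borel set
$B$ with $B+\Q=B$ has measure $0$ or $1$. We view $\bar P=\cantor\setminus\Q$ as
a subspace of $\baire$, identifying an infinite set $a$ with its enumeration
$a(0)<a(1)<\cdots$. If $d\sub a$ are infinite, then $d(n)\geq a(n)$ for all $n$.

A set $X\sub\cantor$ is a \emph{$\lambda'$-set} if each countable $N\sub\cantor$
is a $G_\delta$-set in the space $X\cup N$.

\subsection{A scale}\label{scale}

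The words \emph{bounded} and \emph{dominating} refer to the order $\leq^*$ of
eventual domination in $\baire$. As usual, $\be$ and $\de$ are the least
cardinalities of an unbounded and of a dominating set, and $\co=2^{\aleph_0}$.

Take an unbounded set $\{f_\alpha:\alpha<\be\}$, dominating if $\be=\de$. Choose
inductively infinite sets $a_\alpha$ of even numbers such that
$f_\alpha\leq^*a_\alpha$ and $a_\beta\leq^*a_\alpha$ for $\beta<\alpha<\be$. This
\emph{scale} is fixed throughout. It is unbounded, it is dominating if
$\be=\de$, and each $\Pw(a_\alpha)$ is a null set of cardinality $\co$.

\subsection{Hurewicz and Menger spaces}

A space $X$ is \emph{Hurewicz} (\emph{Menger}) if from any open covers
$\mathcal U_0,\mathcal U_1,\ldots$ of $X$ one can select finite families
$\mathcal F_n\sub\mathcal U_n$ so that every point lies in $\bigcup\mathcal F_n$
for all but finitely many $n$ (for some $n$, respectively). We use two classical
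characterizations.

\begin{itemize}
\item[(A)] A zero-dimensional separable metrizable space is Hurewicz (Menger) if
and only if all its continuous images in $\baire$ are bounded (non-dominating,
respectively), cf.\ \cite{Hu}, \cite{Re}.

\item[(B)] A set $X\sub\cantor$ is Hurewicz if and only if every $G_\delta$-set
containing $X$ has a $\sigma$-compact subset containing $X$, cf.\
\cite[Theorem 5.7]{JMSS}.
\end{itemize}

Sets of cardinality less than $\be$ are Hurewicz by (A), so (B) gives the
following.

\begin{itemize}
\item[(C)] Fewer than $\be$ points of a $G_\delta$-set $G\sub\cantor$ can always
be covered by a $\sigma$-compact subset of $G$.
\end{itemize}

\subsection{Sierpi\'nski sets}

An uncountable set $S\sub\cantor$ is a \emph{Sierpi\'nski set} if all its null
subsets are countable. Such a set is not null, and its translates are again
Sierpi\'nski sets. In particular, $S+M$ meets any null set in at most
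$|M|\cdot\aleph_0$ points, so
\begin{equation}\label{avoid}
\text{if $|M|<\co$, then $S+M$ contains no null set of cardinality $\co$.}
\end{equation}

The two cases in the next proof come from \cite[proof of Lemma 2.1]{MPZ}.

\begin{lemma}\label{T}
If $S$ is a Sierpi\'nski set, then some Sierpi\'nski set $T$ of outer measure
$1$ is disjoint from $S+\Q$.
\end{lemma}

\begin{proof}
We first find a Sierpi\'nski set $T_0$ disjoint from $S+\Q$. If $\co>\aleph_1$,
take $M\sub S$ of cardinality $\aleph_1$ and, by \eqref{avoid}, a point
$x\notin S+M+\Q$, and let $T_0=M+x$. If $\co=\aleph_1$, list the null
$G_\delta$-sets as $N_\alpha$, $\alpha<\omega_1$. The complement of a null set
contains a null Cantor set, so by \eqref{avoid} we can pick distinct points
$t_\alpha\notin(S+\Q)\cup\bigcup_{\beta<\alpha}N_\beta$, and we let
$T_0=\{t_\alpha:\alpha<\omega_1\}$.

Now $T=T_0+\Q$ is also a Sierpi\'nski set disjoint from $S+\Q$. If a Borel set
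$B$ contains $T$, then so does its subset $\bigcap_{q\in\Q}(B+q)$, which
therefore has measure $1$ by the zero-one law.
\end{proof}

\section{Sierpi\'nski sets of cardinality at least $\be$ have non-Hurewicz sums
with Hurewicz sets}

Here is the theorem of Marciszewski, Pol and Zakrzewski \cite[Theorem 3.1]{MPZ}.

\begin{theorem}\label{main}
Let $S\sub\cantor$ be a Sierpi\'nski set with $|S|\geq\be$. Then $S\times H$ is
not Hurewicz for some Hurewicz $\lambda'$-set $H\sub\cantor$. If $\be=\de$, then
$H$ can be chosen so that $S\times H$ is not Menger.
\end{theorem}

The proof rests on one lemma about sparse perturbations of a Sierpi\'nski set.

\begin{lemma}\label{key}
Let $s_\alpha$, $\alpha<\be$, be distinct points of a Sierpi\'nski set, and let
$h_\alpha\in s_\alpha+\Pw(a_\alpha)$. Then every $G_\delta$-set $G$ of measure
$1$ has a $\sigma$-compact subset $K$ of measure $1$ which contains all but
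fewer than $\be$ of the points $h_\alpha$.
\end{lemma}

\begin{proof}
Write $G=\bigcap_nU_n$, where $U_0\supseteq U_1\supseteq\cdots$ are open. The
set $\bigcap_{q\in\Q}(G+q)$ has measure $1$, so it contains compact sets
$F_0\sub F_1\sub\cdots$ whose union $F$ has measure $1$. Then $F_n+\Q_n$ is a
compact subset of $U_n$. The sets $\Pw([k,\infty))$ form a base of
neighbourhoods of $\emptyset$, so for some $c(n)\in\NN$ the compact set
\[
V_n=F_n+\Q_n+\Pw\big([c(n),\infty)\big)
\]
is contained in $U_n$. Since the scale is unbounded, there is $\beta<\be$ for
which $A=\{n: a_\beta(n)>c(n)\}$ is infinite. Let
\[
K=\{x\in\cantor: x\in V_n\text{ for all but finitely many }n\in A\}.
\]
This set is $\sigma$-compact, and $F\sub K\sub G$.

Suppose that $\alpha\geq\beta$ and $s_\alpha\in F$, which excludes fewer than
$\be$ indices. For all large $n\in A$ we have $s_\alpha\in F_n$ and
$a_\alpha(n)>c(n)$. The inequality implies that any subset of $a_\alpha$ has at
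most $n$ elements below $c(n)$, whence
$h_\alpha\in s_\alpha+\Pw(a_\alpha)\sub V_n$. Thus $h_\alpha\in K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose distinct points $s_\alpha\in S$, $\alpha<\be$, and then, by
\eqref{avoid}, points
\[
h_\alpha\in\big(s_\alpha+\Pw(a_\alpha)\big)\setminus(S+\Q).
\]
With $T$ as in Lemma \ref{T}, we put
\[
H=T\cup\{h_\alpha:\alpha<\be\}.
\]

As $H$ misses $S+\Q$, addition maps $S\times H$ continuously into
$\bar P\sub\baire$. The image contains, for each $\alpha$, the infinite subset
$s_\alpha+h_\alpha$ of $a_\alpha$. Hence the image is unbounded, and it is
dominating if $\be=\de$. By (A), $S\times H$ is not Hurewicz, and it is not
Menger if $\be=\de$.

Next, we observe that
\begin{equation}\label{cover}
\begin{gathered}
\text{for every $G_\delta$-set $G$ of measure $1$}\\
\text{there is a $\sigma$-compact set $L$ with $H\cap G\sub L\sub G$.}
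\end{gathered}
\end{equation}
Indeed, the set $K$ from Lemma \ref{key} omits only countably many points of the
Sierpi\'nski set $T$. So $|H\setminus K|<\be$, and (C) takes care of
$(H\cap G)\setminus K$.

A $G_\delta$-set containing $H$ contains $T$, so it has measure $1$. Therefore
$H$ is Hurewicz, by \eqref{cover} and (B). Finally, if $N\sub\cantor$ is
countable, then \eqref{cover} applied to $G=\cantor\setminus N$ gives a
$\sigma$-compact set $L$ with $N=(H\cup N)\setminus L$. Therefore $H$ is a
$\lambda'$-set.
\end{proof}

\section{Products of two Sierpi\'nski sets}

Assume CH, as in the question of Szewczak and Tsaban. Szewczak and Weiss
\cite[Section 4]{SW} proved that, given a Sierpi\'nski set $S$, any subset of
$\cantor$ is covered by $S+H$ for a suitable Sierpi\'nski set $H$. They also
pointed out a consequence of the possible existence of a Sierpi\'nski set whose
products with all Sierpi\'nski sets are Menger. A variant of their induction,
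which keeps $S+H$ off $\Q$, rules this possibility out.

\begin{proposition}\label{CH}
Assuming CH, every Sierpi\'nski set $S$ has a non-Menger product with some
Sierpi\'nski set $H$.
\end{proposition}

\begin{proof}
List the null $G_\delta$-sets as $N_\alpha$, $\alpha<\omega_1=\be=\de$. We define
points $h_\alpha$ by induction. At stage $\alpha$, consider the null Borel set
$N=\bigcup_{\beta<\alpha}(N_\beta\cup\{h_\beta\})$ and the Haar measure $\nu$ on
$\Pw(a_\alpha)$. All translates of $N$ are null, so by Fubini's theorem
\[
\nu\big(\{d\sub a_\alpha: s+d\in N\}\big)=0
\]
for almost all $s\in\cantor$, and hence for some $s=s_\alpha\in S$. Since $\nu$
vanishes on points, the null set $(s_\alpha+\Pw(a_\alpha))\setminus N$ has
cardinality $\co$. By \eqref{avoid}, it has a point $h_\alpha\notin S+\Q$.

Then $H=\{h_\alpha:\alpha<\omega_1\}$ is a Sierpi\'nski set. As in the proof of
Theorem \ref{main}, $S+H$ is a dominating subset of $\bar P$, so $S\times H$ is
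not Menger.
\end{proof}

\end{document}
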